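# Uniform Approximations for the GI/GI/s Queue in Heavy Traffic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give approximations for the tail of the steady-state waiting time of the FIFO GI/GI/s queue whose relative error vanishes uniformly on the whole positive axis as the traffic intensity tends to one. The first holds for every service time distribution with a finite mean. It replaces the queue by a single-server queue whose service times are the gaps in a superposition of $s$ renewal processes. The second covers a subexponential class that contains the regularly varying distributions of index greater than two, the lognormal distributions and all heavy-tailed Weibull distributions. It is the sum of an exponential term and a term in which one long job blocks a server while delay builds up at the others. For smooth tails we put this term in closed form. The formula shows that pooling the $s$ servers into one fast server does not, in general, give a uniform approximation.

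## 1. Introduction

This paper concerns the steady-state waiting time $W$ of a first-in-first-out (FIFO) queue with $s\ge2$ servers whose traffic intensity $\rho$ is close to one. The heavy traffic theorem [12] says that $(1-\rho)W$ is nearly exponential, which describes $P(W>x)$ for $x$ of order $1/(1-\rho)$. Heavy tail asymptotics fix $\rho$ and let $x\to\infty$. We look for one approximation that is valid for all $x$ and therefore also describes the passage between these regimes.

For a single server this problem is well understood. Olvera-Cravioto, Blanchet and Glynn [15] solved it for the M/G/1 queue with regularly varying service times. Olvera-Cravioto and Glynn [16] treated a large subexponential class, and presented the M/G/1 queue as a model case for more general systems. Blanchet and Lam [4] gave another form of the M/G/1 approximation. Kugler and Wachtel [13] and Denisov and Kugler [6] passed to general random walks, and so to the GI/GI/1 queue. All these arguments start from the Pollaczek–Khintchine formula or from the maximum of a random walk. Neither is available when $s\ge2$.

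For several servers, the heavy tail results in the literature keep the load fixed. Following a conjecture of Whitt [17], Foss and Korshunov found exact asymptotics for $s=2$ [8] and bounds for general $s$ [9]. At high loads the exact asymptotics require intermediate regular variation. For Weibull service times the bounds are not of the same order, and this case is posed as an open problem in [7] even for $s=2$. Logarithmic asymptotics for the queue length with Weibull service times are given in [2]. We know of no earlier approximation for $s\ge2$ that is uniform in the level.

Our first result supplies the missing representation. It compares $W$ with the supremum $W^*$ of a process built from independent renewal processes. The inequality $P(W>x)\le P(W^*>x)$ is a waiting time version of the queue length bound of Gamarnik and Goldberg [10]. We show that it becomes an equality in heavy traffic, in relative terms and at all levels simultaneously. No tail condition is needed, and no moment beyond the first. The reason is that once the process defining $W^*$ has crossed a level, however unlikely the crossing was, it soon reaches with high probability a state in which the bound is sharp.

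Our second result evaluates $P(W^*>x)$ under a tail condition slightly weaker than that of [16]. The truncated Cramér equation and the convolution that appear in it come from [4, 6]. The picture of a blocked server is that of [8, 9, 17], and the separation of small and large jumps follows the usual pattern for heavy-tailed sums (see [5]). The new difficulty is that a long job does not make the delay jump. The delay grows while that job is in service, and the fluctuations of the other $s-1$ servers during this time enter the leading term.

Throughout, $s$ is fixed and $\rho\nearrow1$. We do not treat loads bounded away from one, where several long jobs may be needed to cause a large delay.

Section 2 describes the model and Section 3 states the results. Sections 4–7 contain the proofs.

## 2. Model Description

The service times $V_n$ are iid and strictly positive, with distribution $G$ and mean $m<\infty$. They do not depend on $\rho$. The interarrival times $\tau_n\ge 0$ are iid, independent of the service times, and have mean $m/(s\rho)$. We write $V$ and $\tau=\tau(\rho)$ for generic copies. The waiting time is the smallest coordinate of the Kiefer–Wolfowitz vector [11],
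$$w_{n+1}=\big[\mathcal R(w_n+V_ne_1)-\tau_n\mathbf 1\big]^+,\tag{2.1}$$
where $\mathcal R$ sorts coordinates in increasing order. For $\rho<1$, $W$ is its limit in distribution when the system starts empty. Put
$$\delta=E\tau-\frac ms=\frac{m(1-\rho)}{s\rho},\qquad \gamma=\frac{s\rho-s+1}{s\rho}.$$

**Assumption 1.** As $\rho\nearrow1$, $\tau(\rho)$ converges in distribution to a variable $\tau(1)$ with mean $m/s$. The variables $V$ and $\tau(1)$ are not both constant.

Let $\overline F(t)=m^{-1}\int_t^\infty\overline G(u)\,du$ be the integrated tail. Let $Q=-\log\overline F$ and $q=\overline G/(m\overline F)$, so that $Q'=q$.

**Assumption 2.**

(a) $r:=\limsup_{t\to\infty}tq(t)/Q(t)<1$.

(b) $\liminf_{t\to\infty}tq(t)>1/(1-r)$.

(c) $E\tau(\rho)^2\to E\tau(1)^2<\infty$.

Parts (a) and (b) are Assumption 1 of [16], with a smaller constant in (b). They imply $EV^2<\infty$. They hold for regularly varying $\overline G$ of index greater than two, for lognormal $G$, and for $\overline G(t)=e^{-t^\alpha}$ with $0<\alpha<1$.

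Our approximations use a *saturated system*, in which jobs are always available. Its servers first become free at times $u=(u_1,\dots,u_s)$. Jobs $0,1,2,\dots$ have sizes $V_0,V_1,\dots$, and each starts on the server that becomes free first. Let $T_n(u)$ be the starting time of job $n$. These times are the points of a superposition of $s$ independent renewal processes with delays $u_i$. Define
$$A_n=\tau_0+\dots+\tau_{n-1},\qquad Y_n(u)=T_n(u)-A_n,\qquad S_n=\sum_{i<n}(V_i/s-\tau_i).$$
We write $\tilde T_n$ for the starting times in a saturated system with $s-1$ servers that are all free at time $0$.

## 3. Main results

Let $U=(0,U_2,\dots,U_s)$, where the $U_i$ are iid with distribution $F$ and independent of everything else. Set
$$W^*=\sup_{n\ge0}Y_n(U).$$

**Theorem 3.1.** *Under Assumption 1, $P(W>x)\le P(W^*>x)$ for all $\rho<1$ and $x\ge0$, and*
$$\lim_{\rho\nearrow1}\ \sup_{x\ge0}\left|\frac{P(W>x)}{P(W^*>x)}-1\right|=0 .$$

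**Remark 1.** (i) $W^*$ is the steady-state waiting time of a single-server queue with the same arrivals, whose service times are the gaps in the superposition of $s$ stationary renewal processes. (ii) The theorem covers light tails, lattice distributions, infinite variance and arbitrarily irregular tails.

To evaluate the tail we need two quantities. The first is the positive root $\theta$ of
$$E\big[e^{\theta(V/s-\tau)}\,\big|\,V\le1/\delta\big]=1 .$$
The second describes a blocked server. For $\rho>1-1/s$, the other $s-1$ servers are overloaded on their own. For real $y$ put
$$\nu(y)=\min\{n\ge0:\tilde T_n-A_n>y\},\qquad \zeta(y)=y+A_{\nu(y)},\qquad \Psi(y)=E\,\overline G(\zeta(y)).$$
A job must last longer than $\zeta(y)$ for the delay to exceed $y$ while it blocks its server. Equivalently, $\Psi(y)=P(X>y)$ for
$$X=\max_{n\ge0}\big\{(\tilde T_n\wedge V)-A_n\big\},\tag{3.1}$$
with $V$ independent of the other variables. With $\bar x=x\vee\delta^{-1}$, define
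$$Z(\rho,x)=e^{-\theta x}+\frac1\delta\int_{\bar x/2}^\infty\big(1+\theta(x-y)^+\big)e^{-\theta(x-y)^+}\,\Psi(y)\,dy .\tag{3.2}$$

**Theorem 3.2.** *Under Assumptions 1 and 2,*
$$\lim_{\rho\nearrow1}\ \sup_{x\ge0}\left|\frac{P(W>x)}{Z(\rho,x)}-1\right|=0 .$$

**Remark 2.** The first term of (3.2) is the heavy traffic approximation, with a corrected exponent $\theta\sim2\delta/\mathrm{Var}(V/s-\tau)$. The integral over $y>x$ is the heavy tail term. The integral over $y<x$ accounts for paths on which one long job is helped by two exponentially distributed climbs, one before it and one after it.

For smooth tails, $\Psi$ can be replaced by a closed expression.

**Assumption 3.** $\overline G(t)\sim e^{-R(t)}$, where for large $t$ the function $R$ is increasing, concave and twice differentiable, with $t^2|R''(t)|=O(R(t))$. Also, $\limsup_{\rho\nearrow1}Ee^{h_0\tau}<\infty$ for some $h_0>0$.

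The condition on $G$ holds for the three families listed after Assumption 2. For regularly varying tails this follows from the smooth variation theorem [3, Theorem 1.8.2]. Let
$$K=\frac{\bar x}{Q(\bar x)\log Q(\bar x)}.\tag{3.3}$$
For small $p$, let $\Lambda=\Lambda(p)$ be the root near zero of
$$E\Big[\exp\Big\{\frac{(\Lambda-p)V}{s-1}-\Lambda\tau\Big\}\,\Big|\,V\le K\Big]=1 .$$
For $y\ge\bar x/2$, let $t_y\in[y,2sy]$ be any solution of $t=y\Lambda'(R'(t))$. Section 7 shows that these objects exist.

**Theorem 3.3.** *Under Assumptions 1–3, Theorem 3.2 remains true when $\Psi(y)$ is replaced by*
$$\hat\Psi(y)=\exp\big\{-R(t_y)+t_yR'(t_y)-y\Lambda(R'(t_y))\big\}.$$

**Corollary 3.4.** *Suppose Assumptions 1–3 hold.*

*(a) If $R(t)=o(t^{1/2})$, then $\Psi(y)$ may be replaced by $\overline G(y/\gamma)$.*

*(b) If $R(t)=o(t^{2/3})$ and $EV^3<\infty$, then $\Psi(y)$ may be replaced by*
$$\overline G(y/\gamma)\,e^{\omega yR'(y/\gamma)^2/2},\qquad \omega=\frac{m^2\,\mathrm{Var}\,\tau+(E\tau)^2\,\mathrm{Var}\,V}{(s-1)^2\,(m/(s-1)-E\tau)^3}.$$

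*(c) If $r=0$, as for regularly varying and lognormal tails, then uniformly in $x\ge0$ as $\rho\nearrow1$,*
$$P(W>x)\sim e^{-\theta x}+\frac{\rho}{1-\rho}\,\overline F\Big(\frac{s\rho\,x}{s\rho-s+1}\Big)1(x\ge1/\delta).$$

**Remark 3.** (i) For $s=2$, the last term in (c) is the fixed-load asymptotic of [8]. (ii) For one server working $s$ times as fast, the heavy tail asymptotic is $\frac\rho{1-\rho}\overline F(sx)$. Since $1/\gamma>s$, this is of larger order than the term in (c) for lognormal service times. So pooling the servers, which is correct on the scale $1/(1-\rho)$, is not uniformly correct. (iii) The threshold $e^{-\sqrt t}$ of [16] reappears in a new role. Beyond it, the randomness of the $s-1$ unblocked servers changes the heavy tail term itself. The function $\Lambda$ then plays the part of the Cramér series.

## 4. Proof of Theorem 3.1

The *residuals* at step $n$ are the amounts by which the free times of the $s$ servers exceed $T_n$, just before job $n$ is assigned. Let $b_n$ be their sorted vector, and let $|\cdot|$ denote the sum of coordinates. We use three elementary properties, which hold for any number of servers.

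**(P1)** $T_n(u)$ is nondecreasing in $u$ and in the $V_i$, and $T_n(u+z\mathbf 1)=T_n(u)+z$. Hence adding $z\ge0$ to one $u_i$ or to one $V_i$ adds at most $z$ to $T_n$.

**(P2)** Counting work gives $sY_n(u)=sS_n+|u|-|b_n|$. If $u=0$ and all $V_i\le K$, then all residuals are at most $K$ and $S_n-K\le Y_n(0)\le S_n$.

**(P3)** After a stopping time, the system restarts from its residuals with fresh data. By (P1), the later increments of $Y$ are at least those of a fresh system started from $0$. If the residuals are at most $K$, they exceed those by at most $K$.

Take $s$ independent renewal processes on $\mathbb R$ with interval distribution $G$. Let the first have a point at $0$ and let the others be stationary. This is the Palm version of the superposition of $s$ stationary renewal processes. Its points $\dots<T_{-1}<T_0=0<T_1<\cdots$ are almost surely distinct. Up to relabelling the processes, its law is invariant under the shift to the next point and under reflection (see [1, Chapter 1]).

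The lengths $V_n$ of the renewal intervals beginning at the $T_n$ are iid with distribution $G$. For $n\ge0$ we have $T_n=T_n(U)$; write $Y_n=Y_n(U)$. The *age* of a process at $T_n$ is the time since its last point in $(-\infty,T_n]$. Let $a_n$ be the largest of the $s$ ages.

**Lemma 4.1.** $P\big(\sup_{n\ge0}(Y_n-a_n)>x\big)\le P(W>x)\le P(W^*>x)$.

*Proof.* Drive (2.1) with these $V_n$ and independent $\tau_n$, starting empty with customer $-k$. For $j\le n$, put $Y_{j,n}=T_n-T_j-\sum_{i=j}^{n-1}\tau_i$, and let $H_n=\sup_{j\le n}Y_{j,n}$. We have
$$\mathcal R(b_n+V_ne_1)=(T_{n+1}-T_n)\mathbf 1+b_{n+1},\qquad H_{n+1}=(H_n+T_{n+1}-T_n-\tau_n)^+ .$$
The map in (2.1) is monotone. Induction on $n$ therefore gives, for $-k\le j\le n$,
$$(Y_{j,n}-\max b_j)\mathbf 1+b_n\le w_n\le H_n\mathbf 1+b_n .$$
The left inequality starts at $n=j$ and the right one at $n=-k$. Take first coordinates at $n=0$. As $k\to\infty$, the middle term increases to a variable distributed as $W$ [14]. Hence
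$$\sup_{j\le0}(Y_{j,0}-\max b_j)\le W\le\sup_{j\le0}Y_{j,0}.$$
Reflection turns $Y_{-n,0}$ into $Y_n$ and residuals into ages. ∎

Let $\tilde N(t)=\#\{n:\tilde T_n\le t\}$ and $D=\sup_{t\ge0}(A_{\tilde N(t)}-t)$.

**Lemma 4.2.** *The variables $D$ are tight as $\rho\nearrow1$.*

*Proof.* Choose $\epsilon>0$ such that $c=m/s+2\epsilon<m/(s-1)$. Then
$$D\le\sup_n(A_n-nc)+\sup_t(c\tilde N(t)-t).$$
The second supremum does not depend on $\rho$, and it is finite by the strong law. For the first, write $\tau_i=\tau_i\wedge L+(\tau_i-L)^+$. By the maximal ergodic inequality, the probability that $\sum_{i<n}(\tau_i-L)^+>n\epsilon$ for some $n$ is at most $E(\tau-L)^+/\epsilon$. Assumption 1 gives uniform integrability, so this is small for large $L$ and $\rho$ near one. The walk with steps $\tau_i\wedge L-(c-\epsilon)$ has bounded steps and drift below $-\epsilon/2$. Its maximum is tight by Hoeffding's inequality. ∎

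**Lemma 4.3.** *For each $\eta>0$ there is $C$ such that the following holds for all $\rho$ near one and all $u$ with $\min u=0$. With probability at least $1-\eta$, there is a step $n$ such that $T_n(u)=\max u$, $Y_n(u)\ge-C$, and all $s$ ages at $T_n(u)$ are at most $C$.*

*Proof.* Let $y=\max u$, and let $n$ be the first job of a server with $u_i=y$. The preceding jobs started on the other $s-1$ servers during $[0,y]$. Under the natural coupling, $n\le\tilde N(y)$, and so $Y_n(u)\ge-D$.

Each of the other renewal processes has started by time $y$. Its age at $y$ exceeds $C$ with probability at most $c_G\sum_{k\ge\lfloor C\rfloor}\overline G(k)$, where $c_G$ bounds the renewal measure of a unit interval. This tends to zero as $C\to\infty$, because $m<\infty$. Lemma 4.2 completes the proof. ∎

**Lemma 4.4.** *As $\rho\nearrow1$, $\sup_nY_n(0)\to\infty$ in probability.*

*Proof.* First take $\rho=1$. The sequence $M_n=\sup_{j\ge n}(Y_j-Y_n)$ is stationary, and the event $\Omega_0=\{M_0<\infty\}$ is invariant. On $\Omega_0$, the variables $\Delta_n=M_n-M_{n+1}-(Y_{n+1}-Y_n)$ are nonnegative, and
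$$\sum_{j<n}\Delta_j=M_0-M_n-Y_n .$$
By (P2) and the stationarity of $b_n$, the sequence $Y_n-S_n$ is tight. The right side is therefore $o(n)$ in probability on $\Omega_0$, and the ergodic theorem forces $\Delta_j=0$ there. Thus $S_n1_{\Omega_0}$ is tight. But $P(|S_n|\le C)\to0$ for every $C$, since the walk is nondegenerate. Hence $P(\Omega_0)=0$.

As $Y_n\le Y_n(0)+\max U$, it follows that $\sup_nY_n(0)=\infty$ almost surely when $\rho=1$. The finite-dimensional distributions of $Y_n(0)$ converge as $\rho\nearrow1$, which gives the claim. ∎

*Proof of Theorem 3.1.* Fix $\eta>0$ and take $C$ from Lemma 4.3. Suppose $W^*>x$, and stop when $Y$ first exceeds $x$. By (P3), $Y$ later exceeds $x+2C$ with conditional probability at least $P(\sup_nY_n(0)>2C)$. Stop again at that step and apply Lemma 4.3 to its residuals. With conditional probability at least $1-\eta$, there is then a step with $Y_n>x+C$ and $a_n\le C$. By Lemma 4.1, for all $x\ge0$,
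$$(1-\eta)\,P\big(\sup_nY_n(0)>2C\big)\,P(W^*>x)\le P(W>x)\le P(W^*>x).$$
The second factor on the left tends to one by Lemma 4.4. That lemma and (P3) also show that $P(W^*>x)>0$ for all $x$ when $\rho$ is near one. ∎

## 5. Uniform estimates for the truncated system

From now on Assumptions 1 and 2 hold. We fix an arbitrary sequence of pairs $(\rho,x)$ with $\rho\nearrow1$ and, unless stated otherwise, $x\ge1/\delta$. Limits are taken along this sequence, and inequalities are claimed for all sufficiently late terms. The letters $C,c$ denote positive constants that do not depend on $(\rho,x)$.

Choose $r_1\in(r,1)$ and $\beta$ with $1/(1-r_1)<\beta<\liminf tq(t)$. Put $d=1-r_1-1/\beta>0$. For large $t$ and all $u\ge1$,
$$Q(ut)\le u^{r_1}Q(t),\qquad \overline F(ut)\le u^{-\beta}\overline F(t),\qquad \overline G(t)\le mQ(t)\overline F(t)/t .\tag{5.1}$$

Let $\lambda_0=Q(x)/x$, and let $K$ be given by (3.3). Then $K\to\infty$, $\lambda_0K\to0$, and
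$$Q(K)\ge Q(x)^{(1-r_1)/2},\qquad Q(K)\ge\beta\log x\ge\beta\log(1/\delta).\tag{5.2}$$
The first bound follows from (5.1). It implies the second when $Q(x)\ge(\log x)^{4/(1-r_1)}$. Otherwise $\log K\sim\log x$, and the second bound follows from $\liminf Q(t)/\log t>\beta$. Consequently, for any fixed $k$ and $c$,
$$\delta^{-1}\overline F(t)\le e^{-dQ(t)}\quad(t\ge K),\qquad Q(x)^ke^{-cQ(K)}\to0 .\tag{5.3}$$
In particular, $E[V;V>K]=o(\delta)$ and $x\overline G(K)=o(\delta)$.

Let $V_i'$ have the law of $V$ given $V\le K$, and let $J_i$ have the law of $V1(V>K)$, all independent. Put $V_i=J_i$ if $J_i>0$, and $V_i=V_i'$ otherwise. Then $V_i$ has distribution $G$, and
$$V_i'\le V_i\le V_i'+J_i .$$
A prime means that an object is computed from the $V_i'$. In $X'$, $\Psi'$ and $Z'$, the blocking job $V$ keeps its original law, and $Z'$ is (3.2) with $\Psi'$ in place of $\Psi$. By (P1), $\Psi'\le\Psi\le\overline G$, so $Z'\le Z$.

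Let $M'=\sup_nS_n'$ and $\varphi(\lambda)=Ee^{\lambda S_1'}$. Let $\theta'$ be the positive root of $\varphi=1$. Let $\mathcal E_1,\mathcal E_2$ be exponential with rate $\theta'$, independent of each other and of everything else. Since upward steps are at most $K$, Cramér's change of measure gives
$$\mathcal E_1-K\le_{\rm st}M'\le_{\rm st}\mathcal E_1 .\tag{5.4}$$

Passing to a subsequence, we assume that one of the following holds.

- **Case I:** $\delta/\lambda_0$ is bounded.
- **Case II:** $\delta/\lambda_0\to\infty$.

Put $v=\mathrm{Var}(V/s-\tau(1))>0$ and $\lambda_1=\min\{\lambda_0,\delta/(2v)\}$.

**Lemma 5.1.** *We have $\theta\sim2\delta/v$, $\theta'\le C\delta$, $\lambda_1\le\theta'/2$ and $\varphi(\lambda_1)\le e^{-\lambda_1\delta/2}$. In Case I, $(\theta-\theta')x\to0$ and $\theta'K\to0$. In Case II, $\theta'/\lambda_0\to\infty$.*

*Proof.* We have $ES_1'\sim-\delta$. By uniform integrability of the squares, the second derivative of $\varphi$ tends to $v$ uniformly on $[0,L\lambda_0]$, for each fixed $L$. On this interval,
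$$\varphi(\lambda)=1-\lambda\delta(1+o(1))+\tfrac12\lambda^2v(1+o(1)).$$
The same expansion holds on $[0,L\delta]$ when $V$ is conditioned on $V\le1/\delta$. These expansions give $\theta\sim2\delta/v$, the claims about $\lambda_1$, and the claim for Case II. The bound $e^z\ge1+z+(z^+)^2/2$ gives $\theta'\le C\delta$.

In Case I the expansion gives $\theta'\sim\theta$. So $\theta'K\to0$ and $K\le1/\delta$. Comparing the two truncations, we get $|\varphi(\theta)-1|\le C\overline G(K)$. The slope of $\varphi$ between $\theta$ and $\theta'$ is asymptotic to $\delta$. Hence $|\theta-\theta'|\le C\overline G(K)/\delta=o(1/x)$. ∎

**Lemma 5.2.** *Uniformly over nondecreasing functions $f\ge0$,*
$$\frac{1-o(1)}\delta E\int_{-\infty}^{\mathcal E_1-K}f(u)\,du\ \le\ \sum_{j\ge0}Ef(S_j')\ \le\ \frac{1+o(1)}\delta E\int_{-\infty}^{\mathcal E_1+K}f(u)\,du .$$

*Proof.* Let $L_j=\sup_{k\ge j}S_k'$ and $\Delta_j=L_j-L_{j+1}$. Then $\Delta_j$ is independent of $S_j'$, and $E\Delta_j=-ES_1'\sim\delta$. If $\Delta_j>0$, then $L_j=S_j'$. Since $L_j$ decreases from $M'$ to $-\infty$,
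$$\sum_jf(S_j'-K)(\Delta_j\wedge K)\le\int_{-\infty}^{M'}f(u)\,du\le\sum_jf(S_j')\Delta_j .$$
Moreover, $\Delta_j\le_{\rm st}(\tau-M')^+$ with $\tau$ and $M'$ independent, and $P(M'\le u)\le\theta'(u+K)$ by (5.4). Therefore
$$E(\Delta_j-K)^+\le\int_0^\infty P(M'\le u)P(\tau>K+u)\,du\le\theta'E[\tau^2;\tau>K]=o(\delta).$$
Take expectations and use (5.4). For the upper bound, apply the result to $f(\cdot+K)$. ∎

For $\ell\in[x/2,sx]$ and real $y,z$, define
$$\Psi_\ell(y)=P(X>y,\,V>\ell)=E\overline G(\zeta(y)\vee\ell),\qquad I_\ell(y)=\int_y^\infty\Psi_\ell(u)\,du,$$
$$\Phi_\ell(z)=\delta^{-1}EI_\ell(z-\mathcal E_1-\mathcal E_2)=\frac1\delta\int_{\mathbb R}P(\mathcal E_1+\mathcal E_2>z-y)\Psi_\ell(y)\,dy .$$
Note that $\Psi_\ell(y)=\Psi(y)$ for $y\ge\ell$, because $\zeta(y)\ge y$.

**Lemma 5.3.** *The following statements hold both with and without primes.*

*(a) For each $\epsilon>0$ there is a constant $y_\epsilon$ such that $P(\zeta(y)\le(1+\epsilon)sy)\ge1/2$ for all $y\ge y_\epsilon$.*

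*(b) There is a constant $C_1$ such that, for all $\ell\in[x/2,sx]$, $y\in\mathbb R$ and $z\ge0$,*
$$E\overline F(\zeta(y)\vee\ell)\le C_1I_\ell(y),\qquad I_\ell(y-z)\le e^{C_1\lambda_0z}I_\ell(y).$$

*(c) Uniformly in $z\in\mathbb R$ and $\ell\in[x/2,sx]$,*
$$\sum_{j\ge0}P(S_j'+X+\mathcal E_2>z,\ V>\ell)\sim\Phi_\ell(z).$$

*Proof.* (a) By (P1), it suffices to treat service times conditioned not to exceed a large fixed constant. Take $n=\lceil(1+\epsilon/2)s(s-1)y/m\rceil$. By (P2) and the weak law of large numbers, $\tilde T_n/n$ is close to $m/(s-1)$ and $A_n/n$ is close to $m/s$, with high probability. Then $\tilde T_n-A_n>y$, and so $\zeta(y)\le y+A_n\le(1+\epsilon)sy$.

(b) Condition on the history up to step $\nu(y)$. By (P3), $\zeta(y+z)-\zeta(y)$ is stochastically at most $\zeta(z)$. By (a) and the monotonicity of $\zeta$, there is $C_0$ such that $P(\zeta(z)\le C_0(z+1))\ge1/2$ for all $z\ge0$. Hence
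$$\Psi_\ell(y+z)\ge\tfrac12E\overline G\big((\zeta(y)\vee\ell)+C_0(z+1)\big).$$
Integrate over $z\ge0$ and use $q(t)\le2\lambda_0\le1$ for $t\ge x/2$. This gives the first inequality. Since $\overline G(t)\le2m\lambda_0\overline F(t)$ for such $t$, it also gives $\Psi_\ell\le C\lambda_0I_\ell$. Integrating this bound on the logarithmic derivative of $I_\ell$ gives the second inequality.

(c) Apply Lemma 5.2 to $f(u)=E\Psi_\ell(z-u-\mathcal E_2)$. By (b), shifts of size $K$ change the result by a factor $1+o(1)$. ∎

Part (a) gives, for each fixed $\epsilon>0$,
$$Z'\ge e^{-\theta x}+\delta^{-1}\int_x^\infty\Psi'(y)\,dy\ge e^{-\theta x}+c\,\delta^{-1}\overline F((1+\epsilon)sx).\tag{5.5}$$
We call a quantity *negligible* if it is $o(Z')$. By (5.1), $\overline F(ut)\ge\overline F(t)^u$ for $u\ge1$. So the following are negligible, for any fixed $\kappa>0$:
$$o(e^{-\theta x}),\qquad o\big(\delta^{-1}\overline F(2sx)\big),\qquad \delta^{-1}\overline F(sx)^{1+\kappa}.$$
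Also, $Z'\ge\exp\{-C\min(\delta x,Q(x))\}$.

**Lemma 5.4.** *Let $H=\delta^{-1}\int_{x/2}^\infty P(\mathcal E_1+\mathcal E_2>x-y)\Psi(y)\,dy$. Then*
$$e^{-\theta'x}+H\sim e^{-\theta'(x+2K)}+H\sim Z .$$
*The same holds for $H'$ and $Z'$.*

*Proof.* The expression $e^{-\theta'x}+H$ is (3.2) with $\theta'$ in place of $\theta$. In Case I the claim follows from $(\theta-\theta')x\to0$ and $\theta'K\to0$.

In Case II all the exponential terms are $o(\overline F(2sx))$. By Lemma 5.3(b),
$$\delta^{-1}I_{x/2}(x)\le H\le\Phi_{x/2}(x)\le(1-C_1\lambda_0/\theta')^{-2}\,\delta^{-1}I_{x/2}(x).$$
The same bounds hold with $\theta$ in place of $\theta'$. So both integral terms are asymptotic to $\delta^{-1}I_{x/2}(x)$. ∎

The last lemma of this section describes a system that starts with one blocked server. Put $\Xi(t)=\sup_nY_n(t,0,\dots,0)$.

**Lemma 5.5.** *Let $V$ be independent of the other data, with any distribution on $(0,\infty)$, and define $X$ by (3.1).*

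*(a) $\Xi'(V)\le X'+K+M''$, where $M''$ is a copy of $M'$ independent of $(X',V)$.*

*(b) Uniformly in $z$ and $\ell$,*
$$P(\Xi(V)>z,\ V>\ell)\ge(1-o(1))\,P(X+\mathcal E_2>z+3K,\ V>\ell).$$

*Proof.* Let $k^*=\min\{k:\tilde T_k\ge V\}$. In the system started from $(V,0,\dots,0)$, we have $T_k=\tilde T_k\wedge V$ for $k\le k^*$. Hence $X=\max_{k\le k^*}Y_k$.

(a) In the primed system, all residuals at step $k^*$ are at most $K$. Apply (P3) and (P2) at that step.

(b) Suppose $X>y$, and let $k\le k^*$ be the first step with $Y_k>y$. By (P3) for the $s-1$ unblocked servers, $k^*-k\le\tilde N(V-T_k)$, where $\tilde N$ is computed from the data after step $k$. Thus $Y_{k^*}-Y_k\ge-D$, for a copy of $D$ independent of $V$ and the past. Since $K\to\infty$, Lemma 4.2 gives, uniformly in $y$,
$$P(Y_{k^*}>y-K,\ V>\ell)\ge(1-o(1))P(X>y,\ V>\ell).$$
After step $k^*$, the process rises by at least $M''-K$, by (P1)–(P3). Here $M''$ is an independent copy of $M'$, and $M''-K\ge_{\rm st}\mathcal E_2-2K$ by (5.4). ∎

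## 6. Proof of Theorem 3.2

By Theorem 3.1, we may work with $W^*$. Choose $\epsilon\in(0,1/4)$ with $C_1\epsilon^{1-r_1}\le d/2$, and set
$$\epsilon_1=\frac{d\epsilon}{2s},\qquad \kappa=\frac{d\epsilon_1}4,\qquad \ell=(1-\epsilon_1)sx,\qquad N=\Big\lceil\frac{x^{1+\kappa}}\delta\Big\rceil,$$
$$\lambda=\min\Big\{\theta',\ \frac{(1+\kappa)Q(sx)-\log(1/\delta)}x\Big\}.$$
Then $0<\lambda\le C\lambda_0$, and
$$e^{-\lambda x}\le e^{-\theta'x}+\delta^{-1}\overline F(sx)^{1+\kappa}.\tag{6.1}$$
We call $U_2,\dots,U_s,J_0,\dots,J_{N-1}$ the *items*. Let $\Sigma_z$ be the sum of the items that do not exceed $z$.

**Lemma 6.1.** *We have $N\overline G(K)\to0$, $Ee^{C_1\lambda_0\Sigma_{\epsilon x}}\to1$ and $Ee^{\lambda\Sigma_\ell/s}\to1$.*

*Proof.* We first show that, for both $(h,z)=(C_1\lambda_0,\epsilon x)$ and $(h,z)=(\lambda/s,\ell)$,
$$\delta^{-1}e^{ht}\overline F(t)\le e^{-2\kappa Q(t)},\qquad K\le t\le z .\tag{6.2}$$
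For the first pair, (5.1) gives $ht\le C_1\epsilon^{1-r_1}Q(t)\le dQ(t)/2$, and (5.3) applies.

For the second pair, put $u=t/(sx)\le1-\epsilon_1$. By (5.1) and concavity,
$$uQ(sx)\le u^{1-r_1}Q(t)\le\big(1-(1-r_1)(1-u)\big)Q(t).$$
By (5.2), $\log(1/\delta)\le Q(t)/\beta$. So the logarithm of the left side of (6.2) is at most
$$(1-u)\log(1/\delta)+(1+\kappa)uQ(sx)-Q(t)\le-\big((1-u)d-\kappa\big)Q(t)\le-2\kappa Q(t).$$

On $[K,sx]$ we have $N\overline G(t)\le Cx^\kappa Q(x)^3\delta^{-1}\overline F(t)$. Also $1+hz\le CQ(x)$ and $x^\kappa\le e^{\kappa Q(K)}$. Integration by parts and (6.2) now give
$$N\,E[e^{hV};K<V\le z]\le(1+hz)\sup_{K\le t\le z}Ne^{ht}\overline G(t)\le CQ(x)^4e^{-\kappa Q(K)}\to0 .$$
The same bound shows that $N\overline G(K)\to0$. Similarly,
$$Ee^{hU_21(U_2\le z)}\le e^{hK}+(1+hz)\sup_{K\le t\le z}e^{ht}\overline F(t)\to1 .$$
The items are independent, so the lemma follows. ∎

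**Lemma 6.2.** *Both $P(\sup_{n>N}Y_n(U)>0)$ and $\sum_{j\ge N}P(S_j'+X+\mathcal E_2>0)$ are negligible.*

*Proof.* Put $z_k=2^k\delta N\ge2^kx^{1+\kappa}$. The probability that $\max U>z_0/2$ is $o(\overline F(2sx))$, by (5.1). Off this event, (P2) shows that $Y_n(U)>0$ with $2^kN<n\le2^{k+1}N$ implies $S_n+n\delta>z_k/2$.

Fix $k$ and write $z=z_k$. Choose $\epsilon_2>0$ with $4\epsilon_2^{1-r_1}\le d$, and let $\hat V=V\wedge\epsilon_2z$. Suppose $0\le h\le4Q(z)/z$. Then $ht\le dQ(t)$ for all large $t\le\epsilon_2z$, and so
$$E\hat V^2e^{h\hat V}\le C+C\int_1^\infty Q(t)^2e^{-(1-d)Q(t)}\,dt\le C .$$
The integral is finite because $(1-d)\beta>1$. The variable $\hat V/s-\tau+\delta$ has nonpositive mean. Hence its moment generating function at $h$ is at most $e^{C_2h^2}$, for a constant $C_2$.

Take $h=\min\{\delta/(8C_2),\,4Q(z)/z\}$ and apply the exponential maximal inequality over $2z/\delta$ steps. This gives
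$$P\Big(\max_{n\le2z/\delta}(S_n+n\delta)>\frac z2\Big)\le\frac{2z}\delta\overline G(\epsilon_2z)+e^{-hz/4}\le\frac C\delta\overline F(\epsilon_2z/2)+e^{-c\delta z}.$$
The sum over $k$ is at most $Cx^{-\kappa}\delta^{-1}\overline F(2sx)+Ce^{-cx^\kappa\delta x}$, which is negligible.

For the second claim, use $X\le V$ and Lemma 5.1:
$$P(S_j'+X+\mathcal E_2>0)\le\overline G(\delta j/4)+P(S_j'+\mathcal E_2>-\delta j/4)\le\overline G(\delta j/4)+2e^{-\lambda_1\delta j/4}.$$
The sum over $j\ge N$ is at most
$$o\big(\delta^{-1}\overline F(2sx)\big)+Cx^2\exp\{-cx^\kappa\min(\delta x,Q(x))\},$$
which is also negligible. ∎

**Proposition 6.3.** $P(W^*>x)\ge(1-o(1))Z$.

*Proof.* Let $\Xi_j$ be $\Xi(V_j)$ computed from the data with indices greater than $j$. Define
$$B_*=\{M'>x+K\},\qquad B_j=\{V_j>x/2,\ \tau_j\le K,\ S_j'+\Xi_j>x+2K\}.$$
By (P1) and (P2), $Y_j(U)\ge S_j'-K$. By (P3), $W^*\ge Y_j(U)-\tau_j+\Xi_j$. So each of these events implies $W^*>x$.

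On $B_i$ we have $J_i>0$. The variable $J_i$ is independent of $B_*$, and of $B_j$ for each $j>i$. Bonferroni's inequality therefore gives
$$P(W^*>x)\ge\big(1-N\overline G(K)\big)\Big(P(B_*)+\sum_{j<N}P(B_j)\Big).$$
By (5.4), $P(B_*)\ge e^{-\theta'(x+2K)}$. By Lemma 5.5(b),
$$P(B_j)\ge(1-o(1))P(S_j'+X+\mathcal E_2>x+5K,\ V>x/2).$$
Lemmas 5.3 and 6.2 now show that
$$\sum_{j<N}P(B_j)\ge(1-o(1))\Phi_{x/2}(x)-o(Z').$$
Since $\Phi_{x/2}(x)\ge H$, Lemmas 6.1 and 5.4 finish the proof. ∎

**Proposition 6.4.** $P(W^*>x)\le(1+o(1))Z'$.

*Proof.* We remove three events, and then treat paths with a single long job.

*Step 1: late crossings.* The event $\{\sup_{n>N}Y_n(U)>x\}$ has negligible probability, by Lemma 6.2.

*Step 2: two long jobs.* Consider the event that one item exceeds $\ell$ and another exceeds $\epsilon x$. For $t\in[\epsilon x,sx]$, the expected number of items exceeding $t$ is at most $Cx^\kappa Q(x)\delta^{-1}\overline F(t)$. By (5.1) and (5.3),
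$$\overline F(\ell)\le e^{-(1-\epsilon_1)Q(sx)},\qquad \delta^{-1}\overline F(\epsilon x)\le e^{-dQ(\epsilon x)}\le e^{-2\epsilon_1Q(sx)}.$$
The event thus has probability at most
$$Cx^{2\kappa}Q(x)^2\delta^{-1}\overline F(sx)^{1+\epsilon_1}\le\delta^{-1}\overline F(sx)^{1+\kappa},$$
which is negligible.

*Step 3: no long job is needed.* Since $\lambda\le\theta'$, (5.4) and Lemma 6.1 give
$$P(M'+\Sigma_\ell/s>x)\le e^{-\lambda x}Ee^{\lambda\Sigma_\ell/s}=(1+o(1))e^{-\lambda x}.$$
By (6.1), this is at most $(1+o(1))e^{-\theta'x}+o(Z')$.

*Step 4: one long job.* Suppose $W^*>x$ and none of the three events occurs. Then $Y_n(U)>x$ for some $n\le N$. By (P2),
$$Y_n(U)\le S_n'+s^{-1}\Big(|U|+\sum_{i<n}J_i\Big).$$
So either some $U_i$ exceeds $\ell$, or some $J_j$ with $j<n$ does. All other items are at most $\epsilon x$. Set those other items to zero. By (P1), this lowers $Y_n$ by at most their sum. That sum is bounded by a variable which is independent of the remaining data and stochastically at most $\Sigma_{\epsilon x}$. Below, $\Sigma$ denotes an independent copy of $\Sigma_{\epsilon x}$.

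Suppose the long item is $J_j$. In the reduced system, $Y_j\le S_j'$ and the residuals at step $j$ are at most $K$. So $Y_n\le S_j'+K+\Xi'(J_j)$, where $\Xi'$ uses the data after $j$. By Lemmas 5.5(a), 5.3 and 6.1, the total probability of this case is at most
$$\sum_jP\big(S_j'+X'+\mathcal E_2>x-2K-\Sigma,\ V>\ell\big)\le(1+o(1))\,\Phi_\ell'(x)\,Ee^{C_1\lambda_0\Sigma}=(1+o(1))\Phi_\ell'(x).$$

Suppose instead that the long item is $U_i$. Then $Y_n\le\Xi'(U_i)$ in the reduced system. Apply Lemma 5.5(a) to a blocking job with distribution $F$. For such a job, Lemma 5.3(b) gives
$$P(X'>y,\ U_i>\ell)=E\overline F(\zeta'(y)\vee\ell)\le C_1I_\ell'(y).$$
This case therefore has probability at most $C\,EI_\ell'(x-K-\Sigma-\mathcal E_2)\le C\delta\,\Phi_\ell'(x)=o(\Phi_\ell'(x))$.

*Step 5: comparison with $Z'$.* We have $\Psi_\ell'\le\Psi'$ and $\Psi_\ell'\le\overline G(\ell)$. Splitting the integral defining $\Phi'_\ell(x)$ at $y=x/2$ gives
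$$\Phi_\ell'(x)\le H'+\delta^{-1}\overline G(\ell)\,(x/2+2/\theta')\,e^{-\theta'x/2}.$$
By Lemma 5.1, $1/\theta'\le Cx$. Now use (6.2) at $t=\ell$, where $\ell/s\ge x/2$. The last term is at most
$$CQ(x)\,\delta^{-1}\overline F(\ell)\,e^{-\lambda x/2}\le CQ(x)e^{-2\kappa Q(\ell)}e^{-\lambda x}=o(e^{-\lambda x}).$$
Altogether, $P(W^*>x)\le(1+o(1))(e^{-\theta'x}+H')+o(Z')$. Lemma 5.4 finishes the proof. ∎

*Proof of Theorem 3.2.* Since $Z'\le Z$, the two propositions and Theorem 3.1 show that, for $x\ge1/\delta$,
$$P(W>x)\sim Z\sim Z' .\tag{6.3}$$

For $0\le x<1/\delta$, use the objects constructed for the level $1/\delta$, which falls under Case I. As above, $P(W^*>x)\ge P(M'>x+K)$. On the other hand,
$$P(W^*>x)\le P\Big(\sup_{n>N}Y_n(U)>0\Big)+N\overline G(K)+s\overline F(K)+P(M'>x-K).$$
The first three terms tend to zero, by Lemmas 6.2 and 6.1. So (5.4) and Lemma 5.1 give $P(W^*>x)=e^{-\theta x}+o(1)$, uniformly on this range. Here $e^{-\theta x}\ge c$, and the integral term of (3.2) is at most $m\delta^{-1}\overline F(1/(2\delta))\to0$. The sequence $(\rho,x)$ was arbitrary, so the convergence is uniform. ∎

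## 7. Proofs of Theorem 3.3 and Corollary 3.4

Each proposed replacement for $\Psi(y)$ will be seen to be at most $C\overline G(y)$. For $x<1/\delta$ the integral term then tends to zero, as above. So we take $x\ge1/\delta$.

By Assumption 2, $\beta/t\le q(t)\le Q(t)/t$ for large $t$, and hence $R\asymp Q$. Assumption 3 then gives
$$0\le R'(t)\le C\lambda_0,\qquad |R''(t)|\le C\lambda_0/y,\qquad t\ge y\ge x/2 .\tag{7.1}$$
Primes on $R$ and $\Lambda$ denote derivatives.

*Proof of Theorem 3.3.* By (6.3), it suffices to show that $\Psi'(y)\sim\hat\Psi(y)$ uniformly in $y\ge x/2$. Let
$$g(\xi,p)=\log E\exp\{(\xi-p)V_0'/(s-1)-\xi\tau\}.$$
Suppose $|\xi|$ and $|p|$ are at most a fixed multiple of $\lambda_0$. Since $\lambda_0K\to0$, the gradient of $g$ tends uniformly to $\big(m/(s(s-1)),\,-m/(s-1)\big)$, and its Hessian is bounded. So for each fixed $L$, the root $\Lambda(p)$ is well defined on $|p|\le L\lambda_0$. On this interval $\Lambda'=s+o(1)$ and $|\Lambda''|\le C$, with $C$ independent of $L$. The intermediate value theorem now provides $t_y$.

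Let $P_p$ be the law under which each pair $(V_i',\tau_i)$ is tilted by $\exp\{(\Lambda(p)-p)V_i'/(s-1)-\Lambda(p)\tau_i\}$. Write $\nu$ and $\zeta$ for $\nu(y)$ and $\zeta(y)$, computed from the $V_i'$. The overloaded system has positive drift under both $P$ and $P_p$, so $\nu$ is finite under both. By (P2), and because the overshoot is at most $K$,
$$\frac1{s-1}\sum_{i<\nu}V_i'=\zeta+O(K),\qquad A_\nu=\zeta-y .$$
The likelihood ratio at step $\nu$ is therefore $(1+o(1))e^{y\Lambda(p)-p\zeta}$. Uniformly over $f\ge0$,
$$Ef(\zeta)=(1+o(1))\,e^{-y\Lambda(p)}E_p\big[f(\zeta)e^{p\zeta}\big].\tag{7.2}$$
In particular, $Ee^{-p\zeta}\sim e^{-y\Lambda(p)}$.

Now take $p=R'(t_y)$, so that $t_y=y\Lambda'(p)$. Applying (7.2) with $f(t)=e^{(h-p)t}$ gives
$$E_pe^{h(\zeta-t_y)}\le2e^{Ch^2y},\qquad |h|\le L\lambda_0 .$$
Hence
$$P_p(|\zeta-t_y|>z)\le4\exp\big\{-\min\big(z^2/(4Cy),\ L\lambda_0z/2\big)\big\}.\tag{7.3}$$
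Applying (7.2) with $f=\overline G$ gives
$$\Psi'(y)\sim\hat\Psi(y)\,E_pe^{\chi},\qquad \chi=R(t_y)+p(\zeta-t_y)-R(\zeta).$$
By concavity and (7.1),
$$0\le\chi\le C\lambda_0\min\{|\zeta-t_y|,\ (\zeta-t_y)^2/y\}.$$
Together with (7.3), this gives $P_p(\chi>u)\le4\exp\{-cu\min(1/\lambda_0,L)\}$ for all $u>0$, with $c$ independent of $L$. Since $\lambda_0\to0$ and $L$ is arbitrary, $E_pe^\chi\to1$. ∎

*Proof of Corollary 3.4.* The replacements in (a) and (b) are at most $C\overline G(y)$. For (b) this follows from concavity, which gives $R(y/\gamma)-R(y)\ge(y/\gamma-y)R'(y/\gamma)$, and from $R'\to0$. By (5.1) and (5.5), the range $y>Lx$ contributes at most $CL^{-\beta}Z'$ to each integral. So it suffices to consider $x/2\le y\le Lx$, with $L$ fixed.

Implicit differentiation shows that $\Lambda'(0)$ and $-\Lambda''(0)$ are given by the formulas for $1/\gamma$ and $\omega$, with the moments of $V_0'$ in place of those of $V$. Therefore
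$$|\Lambda'(0)-1/\gamma|\le CQ(x)\overline F(K),\qquad |\Lambda''(0)+\omega|\le CKQ(x)\overline F(K).$$
By (5.3), these errors tend to zero even after multiplication by $\lambda_0x$ and $\lambda_0^2x$, respectively.

With $p=R'(t_y)$, we have $t_y=y\Lambda'(0)+O(\lambda_0x)$. Taylor's formula and (7.1) give
$$\log\hat\Psi(y)=-R(y/\gamma)+y\big(p\Lambda'(0)-\Lambda(p)\big)+O(\lambda_0^3x)+o(1).$$

In case (a), the middle term is $O(\lambda_0^2x)$, and $\lambda_0^2x\to0$.

In case (b), $\lambda_0^3x\to0$ and the third derivative of $\Lambda$ is bounded. Also $yp^2=yR'(y/\gamma)^2+o(1)$. So the middle term equals $\omega yR'(y/\gamma)^2/2+o(1)$.

For (c), $r=0$ implies $Q(t)=o(t^{1/2})$, so (a) applies. The integral term becomes
$$m\gamma\delta^{-1}\,E\overline F\Big(\frac{(x-\Gamma)\vee(x/2)}\gamma\Big),$$
where $\Gamma$ is the sum of two independent exponentials of rate $\theta$. Moreover, $m\gamma/\delta=s\gamma\rho/(1-\rho)\sim\rho/(1-\rho)$. Along a subsequence, either $\theta/\lambda_0\to0$ or $\theta/\lambda_0$ is bounded below.

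In the first case, both this term and the last term in (c) are at most $Ce^{-dQ(x/2)}=o(e^{-\theta x})$, by (5.3). In the second case, $r=0$ gives $q(t)=o(\theta)$ uniformly in $t\ge x/2$. The expectation is then asymptotic to $\overline F(x/\gamma)$. ∎
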